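\documentclass[12pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf\Large Optimal Clustered Colorings\\ for Layered Treewidth and Row Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wood proved that graphs with bounded layered treewidth and no $K_{s,t}$ subgraph are $(s+2)$-colorable with bounded clustering, and asked whether $s+1$ colors suffice for $s\geq2$. We show that $s+1$ colors do suffice, and are optimal, for graphs of bounded row treewidth. Consequently, graphs drawn on a fixed surface with a bounded number of crossings per edge are 4-colorable with bounded clustering, as are map graphs. For layered treewidth we show that the answer is negative for every $s$: for layered treewidth at most $w\geq3$ and for $t\geq s+6$, the clustered chromatic number is exactly $\min\{s+2,2w\}$. We also give a short proof of the theorem of Liu and Wood, with clustering that is polynomial in $t$ and $w$ for each fixed $s$.
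\end{abstract}

\section{Introduction}

In this paper a \emph{coloring} of a graph is any assignment of colors to its vertices; adjacent vertices may receive the same color. The components of the subgraphs induced by the color classes are the \emph{monochromatic components}. The coloring has \emph{clustering} $\eta$ if none of them has more than $\eta$ vertices. The \emph{clustered chromatic number} of a graph class is the least $m$ such that, for some $\eta$, all graphs in the class are $m$-colorable with clustering $\eta$. See \cite{Survey} for background.

Liu and Wood \cite{LW1,LW2} showed that, in many well-structured classes, excluding a $K_{s,t}$ subgraph bounds the clustered chromatic number by a function of $s$ alone. We determine the best such function for two of the main structural hypotheses, bounded layered treewidth and bounded row treewidth. The two answers are different.

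\subsection{Main Results}

A \emph{layering} of a graph $G$ is a partition $(V_0,V_1,\dots)$ of $V(G)$ into possibly empty sets, such that each edge lies within one layer or joins consecutive layers. The \emph{layered treewidth} of $G$ is the least $w$ for which $G$ has a layering and a tree-decomposition such that each bag has at most $w$ vertices in each layer. Our starting point is the following result.

\begin{theorem}[Liu and Wood \cite{LW1}]\label{LW}
Fix $s,t,w\in\N$. The graphs that have layered treewidth at most $w$ and contain no $K_{s,t}$ subgraph have clustered chromatic number at most $s+2$.
\end{theorem}

The triangular grid shows that this is tight for $s=1$. For $s\geq2$ the known lower bound was $s+1$, attained by graphs of treewidth $s$ with no $K_{s,s+2}$ subgraph (see \cite{Survey,DEMW}). Liu and Wood asked whether $s+1$ colors suffice for $s\geq2$. This is true for bounded treewidth \cite{LW2}. Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} proved it for $s\geq3$ in graphs excluding an apex minor, and Dvo\v{r}\'ak \cite{Dvorak} proved it for $s=2$ in graphs of bounded Euler genus. All these classes are minor-closed.

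Our main theorem contains these three cases and needs no excluded minor. In the \emph{strong product} $H\boxtimes P$, distinct vertices $(x,y),(x',y')\in V(H)\times V(P)$ are adjacent if $x,x'$ are equal or adjacent in $H$, and $y,y'$ are equal or adjacent in $P$. The \emph{row treewidth} of $G$ is the least treewidth of a graph $H$ such that $G$ is isomorphic to a subgraph of $H\boxtimes P$ for some path $P$.

\begin{theorem}\label{row}
For all $s,t,w\in\N$ with $s\geq2$ there exists $\eta\in\N$ such that every graph with row treewidth at most $w$ and no $K_{s,t}$ subgraph is $(s+1)$-colorable with clustering $\eta$.
\end{theorem}

By the lower bounds above, the number of colors is optimal (for $w\geq s$ and $t\geq s+2$), and the condition $s\geq2$ is needed.

Row treewidth at most $w$ implies layered treewidth at most $w+1$, but layered treewidth does not bound row treewidth \cite{BDJMW}. So Theorem~\ref{row} has a stronger hypothesis than Theorem~\ref{LW}. The next result shows that some such strengthening is unavoidable. It answers the question of Liu and Wood in the negative for every $s\geq2$.

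\begin{theorem}\label{exact}
Let $s\geq1$, $t\geq s+6$ and $w\geq3$. The class of graphs with layered treewidth at most $w$ and no $K_{s,t}$ subgraph has clustered chromatic number exactly $\min\{s+2,2w\}$.
\end{theorem}

Thus, in the generality of Theorem~\ref{LW}, only the clustering can be improved. The proof in \cite{LW1} takes about 70 pages, and its bound is superpolynomial in $t$ and $w$. Polynomial bounds were known for $s=1$ \cite{LW4,DEMWW}. We obtain them for every $s$, by a short argument. As in \cite{LW1}, we allow a bounded number of apex vertices.

\begin{theorem}\label{poly}
Let $s,t,w\in\N$ and $\xi\in\N_0$. Let $G$ be a graph with no $K_{s,t}$ subgraph, and let $Z$ be a set of at most $\xi$ vertices such that $G-Z$ has layered treewidth at most $w$. Then $G$ is $(s+2)$-colorable with clustering $\bigl(t(5w+\xi)^s\bigr)^{O(s^2)}$, where the implied constant is absolute.
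\end{theorem}

Apex vertices can also be allowed in Theorem~\ref{row}, once $s\geq3$.

\begin{theorem}\label{rowapex}
Let $s,t,w\in\N$ and $\xi\in\N_0$, where either $s\geq3$, or $s=2$ and $\xi=0$. Let $G$ be a graph with no $K_{s,t}$ subgraph, and let $Z$ be a set of at most $\xi$ vertices such that $G-Z$ has row treewidth at most $w$. Then $G$ is $(s+1)$-colorable with clustering $\eta(s,t,w,\xi)$. For fixed $s$ and $w$, the function $\eta$ is bounded by a polynomial in $t$ and $\xi$.
\end{theorem}

Theorem~\ref{row} is the case $\xi=0$. The restriction for $s=2$ is necessary, since triangular grids with one dominant vertex added have no $K_{2,7}$ subgraph and need four colors \cite{LW1}.

\subsection{Applications}

A graph is \emph{$(g,k)$-planar} if it has a drawing in a surface of Euler genus at most $g$ in which each edge is involved in at most $k$ crossings. For fixed $g$ and $k$, these graphs have bounded row treewidth \cite{DMW}, and they have no $K_{3,t}$ subgraph for some $t=t(g,k)$ \cite{OOW}. They include the planar graphs, whose clustered chromatic number is 4 (see \cite{Survey}). So Theorem~\ref{row} gives:

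\begin{corollary}\label{gk}
For all $g,k\in\N_0$, the class of $(g,k)$-planar graphs has clustered chromatic number $4$.
\end{corollary}

The previous upper bound was 5 \cite{LW1}, and 4 was known for $k=0$ \cite{DN}.

To obtain a \emph{$(g,d)$-map graph}, embed a graph in a surface of Euler genus at most $g$, select some faces so that each vertex is incident with at most $d$ of them, and join two selected faces if they share a vertex. Such a graph is $(g,O(d^2))$-planar, and every planar graph is a $(0,3)$-map graph \cite{DEW}.

\begin{corollary}\label{map}
For all $g\geq0$ and $d\geq3$, the class of $(g,d)$-map graphs has clustered chromatic number $4$.
\end{corollary}

Corollaries~\ref{gk} and~\ref{map} answer two further questions in \cite{LW1}. Finally, a graph is \emph{apex} if deleting at most one vertex makes it planar. Graphs excluding a fixed apex minor have bounded row treewidth \cite{DJMMUW}. This settles the case left open in \cite{DEMW}.

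\begin{corollary}
For every apex graph $X$ and every $t\in\N$, graphs with no $X$ minor and no $K_{2,t}$ subgraph are $3$-colorable with bounded clustering.
\end{corollary}

\subsection{Notation}

Let $\N:=\{1,2,\dots\}$, $\N_0:=\N\cup\{0\}$ and $[n]:=\{1,\dots,n\}$. Graphs are finite and simple, and bags may be empty. A set of vertices is \emph{connected} if it induces a connected subgraph, and we identify a component with its vertex set. We write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N_G[X]:=X\cup N_G(X)$.

In the upper bounds, colors are elements of $\Z_m$, and an integer used as a color is read modulo $m$. A \emph{list-assignment} $\Lambda$ of a graph $J$ gives each vertex a non-empty subset of $\Z_m$. A \emph{$j$-cell} of $(J,\Lambda)$ is a component of $J[\{v:j\in\Lambda(v)\}]$, and a \emph{cell} is a $j$-cell for some color $j$.

\subsection{Organization of the Paper}

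Section~\ref{sec:anchors} splits the edges of $G$ into an $(s-1)$-degenerate graph and a graph of bounded degree. This reduces the upper bounds to finding lists with small cells. Section~\ref{sec:clocks} provides the tool for constructing such lists. Section~\ref{sec:upper} proves Theorem~\ref{poly}, and derives Theorem~\ref{rowapex} from Lemma~\ref{main}, which is proved in Section~\ref{sec:main}. Theorem~\ref{exact} is proved in Section~\ref{sec:lower}. Apart from the Hex Lemma, the proofs of Theorems~\ref{row}--\ref{rowapex} are self-contained.

\section{Anchors and Light Edges}\label{sec:anchors}

Throughout this section, $G$ has no $K_{s,t}$ subgraph, $Z\subseteq V(G)$ has size at most $\xi$, and $G-Z$ has layered treewidth at most $w$. Let
\[
\Delta:=t(5w+\xi)^s.
\]
The counting in the next lemma was used for defective coloring by Bria\'nski, Hickingbotham and Wood \cite[Theorem~17]{BHW}, following \cite{OOW}, and the vertex ordering is from \cite{vdHW}. For bounded treewidth, the idea of setting aside $s-1$ edges at each vertex underlies the quasi-tree-partitions of Liu and Wood \cite{LWq}.

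\begin{lemma}\label{split}
There is a linear order $\prec$ of $V(G)$ in which $Z$ comes first, and for each vertex $v$ a set $A(v)$ of at most $s-1$ neighbors of $v$ preceding $v$, with the following property. The graph $L$ obtained from $G$ by deleting all edges $uv$ with $u\in A(v)$ has maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
Take a layering and a rooted tree-decomposition that witness the layered treewidth of $G-Z$. For $v\notin Z$, let $x_v$ be the node nearest the root whose bag contains $v$. Put $Z$ first, and order the other vertices by non-decreasing depth of $x_v$.

For a vertex $u$, let $R(u)$ be the set of vertices $u'\prec u$ that are adjacent to some $v\in N_G[u]$ with $v\succeq u$. We claim that $|R(u)|\leq r:=5w+\xi$. This is clear if $u\in Z$. Otherwise, consider $u'\in R(u)\setminus Z$ and the corresponding vertex $v$. Since $u$ and $v$ share a bag and $v\succeq u$, every bag containing $v$ lies in the subtree rooted at $x_u$. One of these bags contains $u'$, and $x_{u'}$ is no deeper than $x_u$. So the bag of $x_u$ contains $u'$. Also, $u'$ is at most two layers away from $u$. This proves the claim.

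Among the neighbors of $v$ that precede $v$, let $A(v)$ consist of the first $s-1$, or of all of them if there are fewer. A vertex $u$ has at most $r$ earlier neighbors. Suppose that $v\succ u$ and $uv\in E(L)$. Then $A(v)$ consists of $s-1$ vertices preceding $u$, so $A(v)\subseteq R(u)$. Moreover, $v$ is a common neighbor of the $s$ vertices in $A(v)\cup\{u\}$. So each subset of $R(u)$ of size $s-1$ accounts for at most $t-1$ such vertices $v$. Hence $\deg_L(u)\leq r+(t-1)\binom{r}{s-1}\leq\Delta$.
\end{proof}

We call the members of $A(v)$ the \emph{anchors} of $v$, and the edges of $L$ \emph{light}. Vertices of $Z$ always have the list $\Lambda(z):=\{0\}$.

\begin{lemma}\label{greedy}
Let $L-Z\subseteq J\subseteq G-Z$. Let $\Lambda$ be a list-assignment of $J$ whose cells have at most $c$ vertices. Suppose that each $v\in V(J)$ satisfies one of the following:
\begin{itemize}
\item[\rm(S1)] $|\Lambda(v)|\geq s$;
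\item[\rm(S2)] $\Lambda(v)=\{k\}$ for some $k$, and $uv\in E(J)$ for every $u\in A(v)$ with $k\in\Lambda(u)$.
\end{itemize}
Then $G$ is $m$-colorable with clustering $(\xi+1)(\Delta+1)c$.
\end{lemma}

\begin{proof}
Color the vertices from their lists in the order $\prec$. A vertex satisfying (S1) takes a color used on none of its anchors. Then each monochromatic edge of $G-Z$ belongs to $J$, and each monochromatic edge between $Z$ and $V(J)$ is light. So a monochromatic component that avoids $Z$ lies in a cell. Any other monochromatic component lies in the union of $Z$ and at most $\xi\Delta$ cells.
\end{proof}

\section{Clocks in Graphs of Bounded Treewidth}\label{sec:clocks}

This section gives a variant of the tree-partition theorem in \cite{DO}. We begin with a standard fact.

\begin{lemma}\label{sep}
Let $H$ have treewidth less than $b$. Every $S\subseteq V(H)$ is contained in a set $S'$ with $|S'|\leq2b|S|$ such that each component of $H-S'$ has at most $2b$ neighbors.
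\end{lemma}

\begin{proof}
Take a tree-decomposition with bags of size at most $b$, indexed by a rooted tree $T$. For each vertex of $S$, mark a node whose bag contains it. Then mark the lowest common ancestor of every two marked nodes. The set $F$ of marked nodes has size at most $2|S|$ and is closed under lowest common ancestors. So each component of $T-F$ is adjacent to at most two nodes of $F$. Let $S'$ be the union of the bags of nodes in $F$. A component of $H-S'$ meets the bags of only one component of $T-F$, so its neighbors lie in at most two bags.
\end{proof}

We call the function $\lambda$ in the next lemma a \emph{clock}, and write $H_{\geq a}$ for the subgraph of $H$ induced by $\{x:\lambda(x)\geq a\}$. It is essential later that the bound in (C2) does not depend on $d$. A similar property appears in \cite{LWq} as the weight of a quasi-tree-partition.

\begin{lemma}\label{clock}
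Let $H$ have treewidth less than $b$. For each $z\in V(H)$, let $S_z$ be a connected set containing $z$, and suppose that each vertex lies in $S_z$ for at most $d$ vertices $z$. Then there exists $\lambda:V(H)\to\N_0$ such that:
\begin{itemize}
\item[\rm(C1)] $\lambda(z)\leq\lambda(x)+1$ whenever $x\in S_z$;
\item[\rm(C2)] $|N_H(C)|\leq2b$ for every $a\in\N_0$ and every component $C$ of $H_{\geq a}$;
\item[\rm(C3)] if $M$ is connected and $\lambda(M)$ lies in an interval of $n\geq1$ integers, then $|M|\leq(21b^3d)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct sets $\emptyset=X_0\subseteq X_1\subseteq\cdots$ such that each component of $H-X_a$ has at most $2b$ neighbors. Given $X_a$, let $Q_a$ consist of all $z\notin X_a$ such that $S_z$ meets $X_a$, together with one arbitrary vertex of $H-X_a$ if there is one. For each component $C$ of $H-X_a$ that meets $Q_a$, apply Lemma~\ref{sep} to the graph $H[N_H[C]]$ and the set $(Q_a\cap C)\cup N_H(C)$. Let $X_{a+1}$ be the union of $X_a$ and the resulting sets $S'$. Each component of $H-X_{a+1}$ again has at most $2b$ neighbors. Moreover, for every component $C$ of $H-X_a$,
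\begin{equation}\label{growth}
|X_{a+1}\cap C|\leq6b^2|Q_a\cap C|,
\end{equation}
since $2b(q+2b)\leq6b^2q$ for $q\geq1$. Eventually $X_a=V(H)$. Define $\lambda(x):=a$ for $x\in X_{a+1}\setminus X_a$. Then (C2) holds, and (C1) holds since $Q_a\subseteq X_{a+1}$.

For (C3), let $a:=\min\lambda(M)$, and let $C$ be the component of $H-X_a$ containing $M$. Let $Y_i:=N_H(C)\cup(C\cap X_{a+i})$, so that $M\subseteq Y_n$. If $z\in C$ and $S_z$ meets $X_{a+i}$, then $S_z$ meets $Y_i$, because $S_z$ is connected. Hence $|Q_{a+i}\cap C|\leq d|Y_i|+1$. Since $C\setminus X_{a+i}$ is a union of components of $H-X_{a+i}$, \eqref{growth} gives
\[
|Y_{i+1}|+1\leq|Y_i|+1+6b^2(d|Y_i|+1)\leq7b^2d\,(|Y_i|+1).
\]
As $|Y_0|+1\leq3b$, we obtain $|M|\leq3b(7b^2d)^n\leq(21b^3d)^n$.
\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}

\subsection{Gluing Slabs}

Fix a layering $(V_0,V_1,\dots)$ and a \emph{height} $h\in\N$. A \emph{seam} is a layer $V_i$ with $i\equiv0\pmod{h+1}$. A \emph{slab} is the union of the $h$ layers between two consecutive seams. A set \emph{crosses} a slab if it meets both the first and the last layer of the slab. The next lemma lets us treat each slab separately. It adapts an idea from the bounded-degree case \cite{LW4,DEMWW}.

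\begin{lemma}\label{glue}
Let $m\geq2$. Let $J$ be a graph of maximum degree at most $D$, with a layering in which any $2h+1$ consecutive layers induce a subgraph of treewidth less than $b$. Suppose that $\Lambda$ is defined on the slabs, and that for each slab $W$, every cell of $(J[W],\Lambda)$ has at most $c$ vertices and does not cross $W$. Then the vertices of the seams can be given lists of size $m-1$ so that every cell of $(J,\Lambda)$ has at most $\bigl(21b^3mc(D+1)^2\bigr)^{m+1}$ vertices.
\end{lemma}

\begin{proof}
Let $V$ be a seam, and let $H$ be the subgraph of $J$ induced by $V$ and the slabs next to $V$. A \emph{piece} is a cell of one of these slabs, or a single vertex of $V$. For $z\in V(H)$, let $S_z$ be the union of the sets $N_H[K]$ that contain $z$, where $K$ ranges over the pieces. Then $S_z$ is connected and contains $z$. Each vertex is in at most $m$ pieces, so $|S_z|\leq d:=mc(D+1)^2$. Also, $x\in S_z$ if and only if $z\in S_x$. So Lemma~\ref{clock} gives a clock $\lambda$ that varies by at most 1 on $N_H[K]$, for each piece $K$. Let $\Lambda(v):=\Z_m\setminus\{\lambda(v)\}$ for $v\in V$. Do this for every seam.

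Let $M$ be a $j$-cell of $(J,\Lambda)$. If $M$ meets no seam, then $|M|\leq c$. Otherwise $M$ meets exactly one seam $V$, since a path between two seams has a subpath that lies in a slab and crosses it. So $M\subseteq V(H)$, with $H$ and $\lambda$ as above. Two consecutive visits to $V$ by a path in $J[M]$ lie in a common set $N_H[K]$, so their $\lambda$-values differ by at most 1. No such value is congruent to $j$. Hence $\lambda(M\cap V)$ lies in an interval of $m-1$ integers. Every other vertex of $M$ is in a piece with a neighbor in $M\cap V$. So $\lambda(M)$ lies in an interval of $m+1$ integers, and the result follows from (C3).
\end{proof}

\subsection{Layered Treewidth}

\begin{proof}[Proof of Theorem~\ref{poly}]
Apply Lemma~\ref{split}. Let $J:=L-Z$ and $m:=h:=s+2$, and take a layering that witnesses the layered treewidth of $G-Z$. Note that $m,w,\xi\leq\Delta$ and $\Delta\geq5$.

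Let $W$ be a slab. Apply Lemma~\ref{clock} to $H:=J[W]$ with $b=mw$, $S_z=N_H[z]$ and $d=\Delta+1$. The resulting clock $\lambda$ changes by at most 1 along each edge of $H$. For $v\in V_i\subseteq W$, let
\[
\Lambda(v):=\Z_m\setminus\{i,\lambda(v)\}.
\]
Each color is absent from all lists in some layer of $W$, so no cell crosses $W$. On a $j$-cell, $\lambda$ avoids the residue $j$, so its values lie in an interval of $m-1$ integers. By (C3), each cell of $(J[W],\Lambda)$ has at most $\Delta^{O(s)}$ vertices.

Now Lemma~\ref{glue}, with $b=(2m+1)w$ and $D=\Delta$, extends $\Lambda$ to $J$ with cells of size $\Delta^{O(s^2)}$. Every list has at least $s$ colors, so Lemma~\ref{greedy} completes the proof.
\end{proof}

\noindent\textbf{Remark.} Lemma~\ref{split} only needs an order in which the sets $R(u)$ are bounded; that is, it needs bounded strong 2-coloring number. Let $\mathcal G$ be a subgraph-closed class with this property and with asymptotic dimension at most $d$. By \cite[Theorem~2.4]{BDLM}, each graph in $\mathcal G$ has $s+d$ sets of vertices, covering every vertex at least $s$ times, whose components have bounded weak diameter. In the bounded-degree graph $L$ these components have bounded size. So by Lemma~\ref{greedy}, the graphs in $\mathcal G$ with no $K_{s,t}$ subgraph are $(s+d)$-colorable with bounded clustering. Proper minor-closed classes qualify with $d=2$ \cite{BBEGLPS}, which gives another proof of the $(s+2)$-coloring theorem of \cite{LW2}.

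\subsection{Row Treewidth}\label{sec:rowsetup}

Let $G$ and $Z$ be as in Theorem~\ref{rowapex}. After increasing $w$ by one, we may assume that $G-Z\subseteq H\boxtimes P$, where $H$ has treewidth less than $w$. The copies of $H$ define a layering of $G-Z$, which witnesses that its layered treewidth is at most $w$. Let $A(\cdot)$, $L$ and $\Delta$ be as in Lemma~\ref{split}. Define
\[
m:=s+1,\qquad B:=4m(8w+1),\qquad h:=mB,\qquad c:=h\bigl(21w^3h(\Delta+s)\bigr)^{(4m+1)h}.
\]
Note that $m\geq3$, and that $m\geq4$ if $Z\neq\emptyset$.

\begin{lemma}\label{main}
For every slab $W$ of height $h$, there are a graph $J_W$ with $L[W]\subseteq J_W\subseteq G[W]$ and a list-assignment $\Lambda$ of $J_W$ such that:
\begin{itemize}
\item[\rm(a)] each $v\in W$ either satisfies {\rm(S1)}, or has $A(v)\subseteq W\cup Z$ and satisfies {\rm(S2)} with $J=J_W$;
\item[\rm(b)] each edge of $J_W$ that is not light has both ends in one cell of $(J_W,\Lambda)$;
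\item[\rm(c)] no cell of $(J_W,\Lambda)$ crosses $W$;
\item[\rm(d)] every cell of $(J_W,\Lambda)$ has at most $c$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{rowapex} assuming Lemma~\ref{main}]
Let $J$ be the union of $L-Z$ and all the graphs $J_W$. Then $J[W]=J_W$ for each slab $W$. By (b) and (d), $J$ has maximum degree at most $\Delta+mc$. By (c) and (d), Lemma~\ref{glue} applies with $b=(2h+1)w$. It gives the vertices of the seams lists of size $m-1=s$, so that all cells have bounded size. By (a), Lemma~\ref{greedy} now gives an $(s+1)$-coloring of $G$ with bounded clustering. For fixed $s$ and $w$, the numbers $m$ and $h$ are constants, so all the bounds are polynomial in $t$ and $\xi$.
\end{proof}

\section{Main Lemma}\label{sec:main}

This section proves Lemma~\ref{main}, using the notation of Section~\ref{sec:rowsetup}.

\subsection{Intuition}

Picture a slab as a plane whose coordinates are the clock and the layer. Each color is to be confined by \emph{walls}, along which it is removed from the lists. It needs walls in two directions, so walls of different colors must intersect. With $s+1$ colors, a vertex can afford to lose only one color, so the intersections are the difficulty.

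A vertex on no wall has a color to spare. We use this to make it avoid a color $k$ that depends only on its layer. A later vertex whose anchors all avoid $k$ can safely be given the single color $k$, and so walls of two other colors may intersect there. We route the walls so that each copy of $P$ meets them in few layers. By (C2), only $2w$ copies of $P$ contain relevant old anchors, so a suitable place for each intersection exists. Edges to recent anchors may become monochromatic, but these edges do not jump over a wall of their own color.

\subsection{The Construction}

Number the layers of $W$ as \emph{rows} $1,\dots,h$, so that $W\subseteq V(H)\times[h]$. A \emph{position} is any element of $V(H)\times[h]$, whether or not it is in $W$.

\paragraph{The clock.}
For $z\in V(H)$, let $S_z$ consist of $z$ and all $x\in V(H)$ such that some $(x,y)\in W$ has an anchor or an $L$-neighbor of the form $(z,y')\in W$. Each such $x$ equals $z$ or is adjacent to $z$, so $S_z$ is connected. Each $x$ lies in at most $1+h(\Delta+s-1)\leq h(\Delta+s)$ of these sets. Let $\lambda$ be the clock given by Lemma~\ref{clock} with $b=w$ and $d=h(\Delta+s)$. For $v=(x,y)$ and $u=(x',y')$ in $W$, (C1) gives
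\begin{equation}\label{lip}
|\lambda(x')-\lambda(x)|\leq1\ \text{ if }uv\in E(L),\qquad\text{and}\qquad\lambda(x')\leq\lambda(x)+1\ \text{ if }u\in A(v).
\end{equation}
Write $\lambda(x)=4h\,p(x)+\theta(x)$, where $0\leq\theta(x)<4h$. A \emph{stage} is a pair $(p,C)$, where $p\in\N_0$ and $C$ is a component of $H_{\geq4hp}$. The \emph{stage of} $x$ is the stage $(p(x),C)$ with $x\in C$.

\paragraph{Blocks and bands.}
Partition the rows into \emph{blocks} $\{4q+1,\dots,4q+4\}$. The \emph{type} of this block is the color $q$. For $i\in\{0,\dots,m-1\}$, \emph{band $i$} consists of the rows $a_i:=iB+1,\dots,(i+1)B$. Each band contains exactly $8w+1$ blocks of each type.

\paragraph{Walls.}
For each stage $\sigma$ and each band $i$, we will select a block in band $i$. Let $r_i(\sigma)$ be the second row of that block. For $x\in V(H)$ with stage $\sigma$, define
\[
\pi_i(x):=\min\{a_i+\theta(x),\ r_i(\sigma),\ a_i+4h-\theta(x)\}.
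\]
For $p\in\Z$, let $I_p:=\{4hp+h,\,4hp+h+1\}$. A position $(x,y)$ is
\begin{itemize}
\item on \emph{horizontal wall $i$}, which has color $i$, if $y-\pi_i(x)\in\{0,1\}$;
\item on \emph{diagonal wall $p$}, which has color $p$, if $\lambda(x)-y\in I_p$.
\end{itemize}
Since $a_i\leq\pi_i(x)\leq r_i(\sigma)\leq(i+1)B-2$, horizontal wall $i$ lies in band $i$. If $(x,y)$ is on diagonal wall $p$, then $p(x)=p$ and $h+1\leq\theta(x)\leq2h+1$, and hence
\begin{equation}\label{parked}
\pi_i(x)=r_i(\sigma)\quad\text{for every }i,\text{ where $\sigma$ is the stage of $x$.}
\end{equation}
It follows that each position is on at most one wall of each kind. It also follows that, for each $x$, at most four of the positions $(x,y)$ with $y$ in a given band are on walls: two on a horizontal wall and two on a diagonal wall.

\paragraph{Selecting the blocks.}
We treat the stages $\sigma=(p,C)$ in increasing order of $p$. Each $x'\in N_H(C)$ has $p(x')<p$, so we already know which positions $(x',y)$ are on walls. Call a block \emph{spoiled} for $\sigma$ if it contains a row $y$ such that $(x',y)$ is on a wall for some $x'\in N_H(C)$. By (C2), each band has at most $4\cdot2w=8w$ spoiled blocks.

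For band $i$, choose a color $k$ different from the colors $i$ and $p$, and also different from $0$ if $Z\neq\emptyset$. This is possible since $m\geq3$, and $m\geq4$ if $Z\neq\emptyset$. Of the $8w+1$ blocks of type $k$ in band $i$, select one that is not spoiled for $\sigma$.

\paragraph{The lists and the graph $J_W$.}
Let $v=(x,y)\in W$, and let $k$ be the type of the block containing $y$. Define
\[
\Lambda(v):=\begin{cases}
\Z_m\setminus\{k\}&\text{if $v$ is on no wall,}\\
\Z_m\setminus\{j\}&\text{if $v$ is on exactly one wall, and this wall has color $j$,}\\
\{k\}&\text{if $v$ is on two walls.}
\end{cases}
\]
In the last case, call $v$ a \emph{junction}. Suppose that a junction $v=(x,y)$ is on horizontal wall $i$ and diagonal wall $p$. By \eqref{parked}, $y$ is one of the two middle rows of the block selected in band $i$ for the stage of $x$. So $k$ differs from the colors $i$ and $p$. Therefore, in all cases,
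\begin{equation}\label{avoid}
\text{if $v$ is on a wall of color $j$, then $j\notin\Lambda(v)$.}
\end{equation}
Obtain $J_W$ from $L[W]$ by adding each edge $uv$ such that $v$ is a junction, $u\in A(v)\cap W$, and $\Lambda(v)\subseteq\Lambda(u)$. Call these edges \emph{extra}.

\subsection{The Cells}

Property (b) is immediate. For (a), a vertex that is not a junction has a list of size $m-1=s$. Let $v$ be a junction with list $\{k\}$. Since $v$ is in a middle row of its block, each anchor of $v$ is in $Z$ or in a row of the same block. An anchor in $Z$ has list $\{0\}$, and then $k\neq0$. An anchor in $W$ whose list contains $k$ is joined to $v$ by an extra edge. So (a) holds.

\begin{claim}\label{recent}
Let $uv$ be an extra edge, where $v=(x,y)$ is a junction on diagonal wall $p$ and $u=(x',y')\in A(v)$. Then $4hp\leq\lambda(x')\leq\lambda(x)+1$.
\end{claim}

\begin{proof}
The upper bound is in \eqref{lip}. Let $(p,C)$ be the stage of $x$, and let $\Lambda(v)=\{k\}$. Since $x'$ equals $x$ or is adjacent to $x$, we have $x'\in C\cup N_H(C)$. Suppose that $x'\in N_H(C)$. The block containing $y$ and $y'$ has type $k$ and is not spoiled for $(p,C)$. So $u$ is on no wall, and $k\notin\Lambda(u)$. This contradicts the definition of an extra edge. Hence $x'\in C$, and $\lambda(x')\geq4hp$.
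\end{proof}

\begin{claim}\label{nocross}
No cell of $(J_W,\Lambda)$ crosses $W$.
\end{claim}

\begin{proof}
Suppose that an $i$-cell crosses $W$. Then it contains a path $R$ of $J_W$ that stays in band $i$ and joins the first and last rows of this band. A junction in band $i$ is on horizontal wall $i$, so by \eqref{avoid} it is not on $R$. Hence every edge of $R$ is light.

Consider an edge $(x,y)(x',y')$ of $R$. We show that $|\pi_i(x)-\pi_i(x')|\leq1$. If $p(x)=p(x')$, then $x$ and $x'$ have the same stage, and $|\theta(x)-\theta(x')|\leq1$ by \eqref{lip}, which suffices. Otherwise $\{\theta(x),\theta(x')\}=\{0,4h-1\}$ by \eqref{lip}, and both values of $\pi_i$ are in $\{a_i,a_i+1\}$.

So $y-\pi_i(x)$ changes by at most 2 along each edge of $R$. It is at most 0 in the first row of the band, and at least 2 in the last row. Hence it equals 0 or 1 at some vertex of $R$. That vertex is on horizontal wall $i$, contrary to \eqref{avoid}.
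\end{proof}

\begin{claim}\label{small}
Every cell of $(J_W,\Lambda)$ has at most $c$ vertices.
\end{claim}

\begin{proof}
Let $M$ be a $j$-cell, and define $\psi(x,y):=\lambda(x)-y$. Let $q$ be an integer with $q\equiv j\pmod m$. By \eqref{avoid}, $\psi(M)$ is disjoint from $I_q$. We show that no edge $uv$ of $J_W[M]$ has $\psi(u)$ and $\psi(v)$ on opposite sides of $I_q$.

If $uv$ is light, this holds since $|\psi(u)-\psi(v)|\leq2$. Otherwise $uv$ is extra; say $u\in A(v)$ and $v$ is a junction on diagonal wall $p$. Then $p\neq q$, since $\psi(v)\in I_p$. By Claim~\ref{recent},
\[
4hp-h\leq\psi(u)\leq\psi(v)+2\leq4hp+h+3.
\]
So $\psi(u)$ and $\psi(v)$ both lie strictly between $I_{p-1}$ and $I_{p+1}$. Thus they are on the same side of $I_q$.

Since $M$ is connected, $\psi(M)$ lies strictly between $I_q$ and $I_{q+m}$ for some such $q$. Let $M'$ be the projection of $M$ to $V(H)$. Then $M'$ is connected in $H$, and $\lambda(M')$ lies in an interval of $4hm+h$ integers. By (C3), $|M|\leq h|M'|\leq c$.
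\end{proof}

Claims~\ref{nocross} and~\ref{small} give (c) and (d). This proves Lemma~\ref{main}, and hence Theorems~\ref{row} and~\ref{rowapex}.

\section{The Lower Bound}\label{sec:lower}

The $n\times\ell$ \emph{triangular grid} is obtained from the square grid with $n$ rows and $\ell$ columns by adding parallel diagonals, one in each square. It has maximum degree at most 6. By the Hex Lemma \cite{Gale}, every 2-coloring of the $n\times n$ triangular grid has a monochromatic path on at least $n$ vertices.

We first describe the idea for $s=2$. A large fan uses all three colors in any 3-coloring with bounded clustering. Put a fan in the first layer. For each of its vertices, put a new fan in the second layer, and continue in this way. A tree-decomposition can carry along one chosen vertex from each layer. For every sequence of choices, attach a long triangular grid whose rows are dominated by the chosen vertices. In some sequence all the chosen vertices have color 1, and the corresponding grid is then left with essentially two colors. A related device, in which the vertices of a root--leaf path dominate separate rows, is used in \cite{LWq} for a different purpose. The proof below refines this idea to keep the layered treewidth small.

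\begin{lemma}\label{lower}
Let $s,w,\eta\in\N$ with $w\geq\max\{3,\lceil s/2\rceil+1\}$. There is a graph with layered treewidth at most $w$ and no $K_{s,s+6}$ subgraph that has no $(s+1)$-coloring with clustering $\eta$.
\end{lemma}

\begin{proof}
Let $n:=\eta+1$. For $s=1$, take the $n\times n$ triangular grid. Now assume that $s\geq2$. Let $\ell:=n\bigl(w(n+3)\eta+1\bigr)$, and for each integer $y$ let
\[
\Gamma_y:=\{a\in[s-1]:a\equiv y\pmod3\}.
\]
The sets $\Gamma_{y-1},\Gamma_y,\Gamma_{y+1}$ partition $[s-1]$. Also $|\Gamma_y|\leq\lceil(s-1)/3\rceil\leq w-2$, because $\lceil(s-1)/3\rceil$ is at most 1 for $s\leq4$, and at most $\lceil s/2\rceil-1$ for $s\geq4$.

\paragraph{Construction.}
We build graphs $G_0\subseteq G_1\subseteq\cdots$ in rounds. Each has layers $V_1,\dots,V_{n+3}$ and a tree-decomposition in which each bag has at most $w$ vertices in each layer. A set of vertices is \emph{held} if it is contained in a bag. Write $V_y^+:=V_{y-1}\cup V_y\cup V_{y+1}$, where missing layers are empty.

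Let $G_0$ be the empty graph, with one empty bag. To obtain $G_{i+1}$ from $G_i$, perform the following operations for every held set $Q$ of $G_i$, using new vertices each time.
\begin{itemize}
\item[(P)] For every $y\in[n+3]$ with $|Q\cap V_y|\leq w-2$, and every $K\subseteq Q\cap V_y^+$ with $|K|\leq s-1$, add an $\ell$-vertex path in $V_y$, and join all its vertices to all of $K$.
\item[(T)] If $Q\cap V_{n+3}=\emptyset$ and $|Q\cap V_y|=|\Gamma_y|$ for all $y\in[n+2]$, add an $n\times\ell$ triangular grid whose rows lie in $V_2,\dots,V_{n+1}$, in order. Join each vertex of the grid in $V_y$ to the $s-1$ vertices of $Q\cap V_y^+$.
\end{itemize}
Regard a path as a grid with one row. For each added grid, extend the tree-decomposition by a path of new bags, each consisting of $Q$ and two consecutive columns. Attach this path to a bag containing $Q$. Each bag still has at most $w$ vertices in each layer. Let $G:=G_\rho$, where $\rho:=(n+2)s(s+1)+1$.

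Each vertex has at most $s-1$ neighbors from earlier rounds and at most 6 from its own round. Suppose that $G$ has a complete bipartite subgraph with sides $X$ and $Y$, where $|X|=s$. Let $x$ be a vertex of $X$ from the latest round. No vertex of $Y$ is from a later round than $x$, as it would have $s$ neighbors from earlier rounds. So $|Y|\leq s+5$, and $G$ has no $K_{s,s+6}$ subgraph.

\paragraph{Colorings.}
Suppose that $f:V(G)\to[s+1]$ has clustering $\eta$. Consider a grid added for a held set $Q$. Call one of its vertices \emph{bad} if it has a neighbor in $Q$ of the same color. There are at most $|Q|\eta\leq w(n+3)\eta$ bad vertices. By the choice of $\ell$, some $n$ consecutive columns contain no bad vertex. A path on $n$ vertices is not monochromatic, so operation (P) gives the following.
\begin{itemize}
\item[$(*)$] Let $Q,y,K$ be as in (P), with $Q$ held in $G_i$ for some $i<\rho$. Then there are $u,u'\in V_y\setminus Q$ with distinct colors not in $f(K)$, such that $Q\cup\{u,u'\}$ is held in $G_{i+1}$.
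\end{itemize}

We now find a held set $Q$ such that $Q\cap V_{n+3}=\emptyset$ and $f$ maps $Q\cap V_y$ bijectively to $\Gamma_y$ for each $y\in[n+2]$. Start with $Q=\emptyset$, and add one vertex at a time, in increasing order of $y$. Suppose that $Q\subseteq V_1\cup\dots\cup V_y$ is held, and that the vertices of $K_0:=Q\cap V_y$ have distinct colors in $\Gamma_y\setminus\{a\}$, where $a\in\Gamma_y$. We show that within $s+1$ further rounds, $Q\cup\{v\}$ is held for some $v\in V_y$ with $f(v)=a$.

Let $n_1:=\lceil s/2\rceil$ and $n_2:=\lfloor s/2\rfloor+1$. Then
\[
|K_0|<n_1\leq w-1,\qquad2\leq n_2\leq w,\qquad n_1+n_2=s+1.
\]
Start with $K:=K_0$. Repeatedly apply $(*)$ to the held set $Q\cup K$, adding one of $u,u'$ to $K$ each time, until $K$ has $n_1$ vertices in $V_y$ and $n_2-2$ vertices in $V_{y+1}$. Then apply $(*)$ once more in $V_{y+1}$, and add both $u$ and $u'$ to $K$. At each application $|K|\leq s-1$, and $Q\cup K$ has at most $w-2$ vertices in the layer being used. After at most $s$ rounds, $Q\cup K$ is held and $K$ has exactly one vertex of each of the $s+1$ colors.

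Let $v\in K$ have color $a$. If $v\in V_y$, we are done. Otherwise choose $v'\in(K\cap V_y)\setminus K_0$, and let $K':=K\setminus\{v,v'\}$. Then $|K'|=s-1$, and $Q\cup K'$ has $n_1-1\leq w-2$ vertices in $V_y$. Applying $(*)$ to $Q\cup K'$, $y$ and $K'$ gives two vertices of $V_y$ carrying the two colors missing from $K'$. One of them has color $a$, as required.

The final set $Q$ has at most $(n+2)s$ vertices, so it is held in $G_{\rho-1}$. Consider the grid added for $Q$ by operation (T). Each of its vertices has neighbors in $Q$ of all the colors $1,\dots,s-1$. So $n$ consecutive columns with no bad vertex use only the colors $s$ and $s+1$. The Hex Lemma gives a monochromatic path on $n>\eta$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Theorem~\ref{poly} gives the upper bound $s+2$. Each layer induces a graph of treewidth less than $w$, so using separate sets of $w$ colors on odd and even layers gives a proper $2w$-coloring. For the lower bound, apply Lemma~\ref{lower} with $s':=\min\{s,2w-2\}$ in place of $s$. The resulting graphs have no $K_{s,t}$ subgraph, and show that at least $s'+2=\min\{s+2,2w\}$ colors are needed.
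\end{proof}

\section{Open Problems}

Theorem~\ref{exact} assumes $w\geq3$. For $w\leq2$, the value $\min\{s+2,2w\}$ is already attained by paths, triangular grids and the examples of treewidth 3 discussed in \cite{LW1}, except when $s=w=2$. We have not settled this one case. Is every graph with layered treewidth 2 and no $K_{2,t}$ subgraph 3-colorable with clustering bounded in terms of $t$?

Our bound on the clustering in Theorem~\ref{row} is polynomial in $t$ but superpolynomial in $w$. Can it be made polynomial in both?

Finally, our proofs rely on a common set of colors. Does Theorem~\ref{LW} hold for arbitrary lists of size $s+2$? Are $(g,k)$-planar graphs 4-choosable with bounded clustering, as they are when $k=0$ \cite{DN}?

\end{document}
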